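\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathAlphabet{\mathbbold}{U}{bbold}{m}{n}
\newcommand{\zero}{\mathbbold{0}}
\newcommand{\unit}{\mathbbold{1}}
\newcommand{\smax}{\mathbb{S}_{\max}}
\newcommand{\tmax}{\mathbb{T}_{\max}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\bal}{\mathrel{\nabla}}
\newcommand{\pd}{\mathsf{TPD}}
\newcommand{\psd}{\mathsf{TPSD}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}

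\title{Eigenvalues of Positive Definite Matrices over Symmetrized
Tropical Algebras: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akian, Gaubert, Kiani and Tavakolipour showed that the spectrum of a
positive definite matrix over the symmetrized tropical semiring,
multiplicities included, can be read on its diagonal. Their proof rests on
the general theory of factorization and multiplicities of signed tropical
polynomials. We derive the theorem directly from the definitions. The
characteristic polynomial splits as a formal polynomial, which bounds the
multiplicities from below. Division by a linear factor shortens the range of
dominant exponents by exactly one, which bounds them from above. We also
recover the semidefinite case, and the signed valuations of eigenvalues and
eigenvectors over real closed valued fields.
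\end{abstract}

\section{Introduction}

\subsection{Motivation}

The symmetrized tropical semiring $\smax$ of~\cite{Plus} adds signs to
max-plus algebra, so that it can record both the sign and the order of
magnitude of an element of an ordered valued field. The tropicalization of
the positive semidefinite cone was described by Yu~\cite{Yu}, and its signed
version in~\cite{AAGS}. Akian, Gaubert, Kiani and Tavakolipour~\cite{AGKT}
developed the corresponding spectral theory. Their main
theorem~\cite[Th.~4.12]{AGKT} identifies the $\smax$-eigenvalues of a
tropical positive definite matrix with its diagonal entries, multiplicities
being understood in the sense of Baker and Lorscheid~\cite{BL}. An unsigned
analogue for totally nonnegative matrices is due to Gaubert and
Niv~\cite[\S6]{GN}.

The delicate part of the statement concerns multiplicities. Over $\smax$, a
polynomial can have infinitely many quotients by a linear factor, and the
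multiplicity is a maximum over all chains of successive quotients. The proof
in~\cite{AGKT} computes the coefficients of the characteristic polynomial and
then invokes three results of~\cite{AGT}: a criterion for a polynomial
function to factor (Th.~4.4), a criterion for uniqueness (Cor.~4.6), and a
theorem comparing factorizations with multiplicities (Th.~6.7). Behind the
last one lies the formula for the multiplicities of an arbitrary signed
tropical polynomial~\cite{Gunn1,Gunn2,AGT}. It is obtained by reducing to the
hyperfield of signs, applying the Descartes rule of~\cite{BL}, and lifting
quotients back.

\subsection{Main results}

We give a proof of this theorem (Theorem~\ref{th-main}) that uses none of
these results. It consists of two observations. First, the characteristic
polynomial equals $\prod_i(\X\ominus a_{ii})$ as a \emph{formal} polynomial,
and not only as a function. Deleting factors one at a time then gives a chain
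of quotients, so nothing has to be lifted. Second, no chain can be longer,
because each division lowers by one the distance between the first and the
last dominant exponents (Lemma~\ref{lem-upper}). No sign changes have to be
counted. The proof applies to any ordered value group, whereas~\cite{AGKT}
assumes divisibility.

Some ingredients have antecedents. The estimate~\eqref{eq-perm} is the
squaring argument of~\cite[Lemma~4.5]{AGKT}, applied to a whole permutation
instead of a cycle. The inequality of Lemma~\ref{lem-upper} is a consequence
of the general formula mentioned above, and the idea of bounding a
multiplicity by a quantity that drops under division is used, with sign
changes, in~\cite{BL,Gunn1}. Our point is that this coarse inequality has a
proof of a few lines, and that the formal factorization makes it sufficient.

Section~\ref{sec-def} fixes the definitions, and Section~\ref{sec-pd}
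contains the whole proof of the main theorem. The rest of the paper treats
its companions in~\cite{AGKT}: unique factorization and the semidefinite case
in Section~\ref{sec-psd}, and the signed valuations of eigenvalues and
eigenvectors in Section~\ref{sec-app}. For the eigenvectors, we need neither
the tropical Cramer theorem nor Kleene stars.

\section{Definitions and elementary properties}\label{sec-def}

All the notions below are those of~\cite{AGKT}. We write
$[n]=\{1,\dots,n\}$.

\subsection{The semirings $\tmax$ and $\smax$}

Let $\Gamma$ be a totally ordered abelian group, written multiplicatively,
with unit $\unit$. Adjoining a least, absorbing element $\zero$ and setting
$\oplus=\max$ gives the semifield $\tmax$.

The commutative semiring $\smax\supset\tmax$ consists of $\zero$ and, for
each $c\in\Gamma$, of three elements of \emph{modulus} $c$: a \emph{positive}
element $c$, a \emph{negative} element $\ominus c$, and
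$c^\circ=c\ominus c$. Positive and negative elements are called
\emph{signed}, the elements $c^\circ$ are called \emph{balanced}, and
$\zero=\zero^\circ$ counts as both. In a sum of two elements of different
moduli, the one of larger modulus prevails. Moreover $a\oplus a=a$, and two
distinct elements of modulus $c$ have sum $c^\circ$. In a product, moduli and
signs multiply, and the result is balanced exactly when some factor is. The
modulus $|\cdot|:\smax\to\tmax$ is a morphism of semirings. Inequalities
between tropical elements always refer to the order of $\tmax$.

The \emph{balance relation} $a\bal b$ means that $a\ominus b$ is balanced.
The addition rule gives, for signed $a$ and arbitrary $b$,
\begin{equation}\label{eq-bal}
a\bal b\iff a=b,\ \text{ or $b$ is balanced and }|a|\leq|b|\enspace.
\end{equation}
Moduli and balances of vectors, matrices and polynomials are taken
entrywise, and such an object is \emph{signed} if all its entries are.

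\subsection{Roots and eigenvalues over $\tmax$ and $\smax$}

A formal polynomial $P=\bigoplus_kP_k\X^k\in\smax[\X]$ defines the function
$\widehat P(x)=\bigoplus_kP_kx^k$. Evaluation respects products, as in any
commutative semiring.

\begin{definition}[$\tmax$-multiplicity]
Let $P\neq\zero$ and $c\in\Gamma$. An exponent $k$ is \emph{dominant} at $c$
if it maximizes $|P_k|c^k$. We denote by $\mu_c(P)$ the last dominant
exponent minus the first one, and we put
$\mu_\zero(P)=\min\{k: P_k\neq\zero\}$. The number $\mu_c(P)=\mu_c(|P|)$ is
the multiplicity of $c$ as a \emph{$\tmax$-root} of $|P|$.
\end{definition}

\begin{definition}[$\smax$-multiplicity, \cite{BL}]
Let $P\neq\zero$ be a signed polynomial and $r$ a signed element. We call $r$
a \emph{root} of $P$ if $\widehat P(r)$ is balanced. A \emph{quotient} of $P$
by $\X\ominus r$ is a signed polynomial $Q$ with $P\bal(\X\ominus r)Q$. We
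put $\mult_r(P)=0$ if $r$ is not a root, and otherwise
\[
\mult_r(P)=1+\max\{\mult_r(Q): Q\text{ is a quotient of $P$ by }
\X\ominus r\}\enspace.
\]
\end{definition}

\begin{example}
The quotients of $(\X\ominus\unit)^3=\X^3\ominus\X^2\oplus\X\ominus\unit$ by
$\X\ominus\unit$ are all the polynomials $\X^2\oplus b\X\oplus\unit$ with $b$
signed and $|b|\leq\unit$. So a factorization does not by itself bound
multiplicities from above.
\end{example}

Determinants over $\smax$ are given by the Leibniz formula, with
$\sgn(\pi)\in\{\unit,\ominus\unit\}$.

\begin{definition}[Eigenvalues]
The \emph{characteristic polynomial} of $A\in\smax^{n\times n}$ is
$P_A=\det(\X I\ominus A)$. The \emph{$\smax$-eigenvalues} of $A$ are the
signed $r$ for which $\widehat{P_A}(r)$ is balanced. When $P_A$ is signed,
they have multiplicities $\mult_r(P_A)$. The \emph{$\tmax$-eigenvalues} of
$|A|$ are the $\tmax$-roots of $\per(\X I\oplus|A|)=|P_A|$, with their
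multiplicities.
\end{definition}

Writing $A[K]$ for the principal submatrix indexed by $K$, distributivity
gives
\begin{equation}\label{eq-expand}
P_A=\bigoplus_{K\subseteq[n]}(\ominus\unit)^{\#K}\det(A[K])\,\X^{n-\#K}
\enspace.
\end{equation}

\section{Eigenvalues of tropical positive (semi-)definite matrices}

\begin{definition}[$\pd$ and $\psd$ matrices]
A signed symmetric $n\times n$ matrix $A=(a_{ij})$ is \emph{tropical positive
definite} ($\pd$) if $x^TAx$ is positive for every signed vector
$x\neq\zero$. It is \emph{tropical positive semidefinite} ($\psd$) if $x^TAx$
is negative for no such $x$. In both cases we write $d_i=a_{ii}$.
\end{definition}

\subsection{$\smax$-Eigenvalues of $\pd$ matrices}\label{sec-pd}

\begin{theorem}[{Compare with \cite[Th.~4.12]{AGKT}}]\label{th-main}
Let $A$ be $\pd$. Then $P_A$ is signed, it equals
$\prod_{i\in[n]}(\X\ominus d_i)$, and
\[
\mult_r(P_A)=\#\{i: d_i=r\}\quad\text{for every signed }r\enspace.
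\]
Thus the $\smax$-eigenvalues of $A$, listed with multiplicities, are
$d_1,\dots,d_n$.
\end{theorem}

The upper bound on multiplicities will come from the next two lemmas.

\begin{lemma}\label{lem-upper}
For every signed polynomial $P\neq\zero$ and every $c\in\Gamma$, we have
$\mult_c(P)\leq\mu_c(P)$.
\end{lemma}

\begin{proof}
By induction on $\mu_c(P)$, it suffices to show that every quotient $Q$ of
$P$ by $\X\ominus c$ satisfies $\mu_c(Q)=\mu_c(P)-1$. Note that $Q\neq\zero$
by~\eqref{eq-bal}. With $p_k=P_kc^k$, $q_k=Q_kc^{k+1}$ and $q_{-1}=\zero$,
the relation $P\bal(\X\ominus c)Q$ reads
\[
p_k\bal q_{k-1}\ominus q_k\qquad(k\geq0)\enspace.
\]
Let $M=\max_k|q_k|$ be attained first at $s$ and last at $t$. The right-hand
side always has modulus at most $M$. It has modulus less than $M$ if $k<s$ or
$k>t+1$, it equals $\ominus q_s$ if $k=s$, and it equals $q_t$ if $k=t+1$.
By~\eqref{eq-bal}, all these assertions hold for $p_k$ too. Hence
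$\mu_c(P)=t+1-s=\mu_c(Q)+1$.
\end{proof}

\begin{lemma}[Classical, see \cite{CGM}]\label{lem-count}
For $c,d_1,\dots,d_n\in\tmax$, we have
$\mu_c\big(\prod_i(\X\oplus d_i)\big)=\#\{i: d_i=c\}$.
\end{lemma}

\begin{proof}
The case $c=\zero$ is clear. For $c\neq\zero$, a term of the expanded product
is maximal at $\X=c$ exactly when it takes $\X$ from every factor with
$d_i<c$, and $d_i$ from every factor with $d_i>c$. So the dominant exponents
run from $\#\{i:d_i<c\}$ to $\#\{i:d_i\leq c\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
\emph{Factorization.} Testing $A$ on the unit vectors shows that every $d_i$
is positive. For $i\neq j$, take $x_i=a_{ij}$, $x_j=\ominus d_i$, and all
other coordinates $\zero$. Then
$x^TAx=d_i\big((a_{ij}^2)^\circ\oplus d_id_j\big)$, and positivity forces
$a_{ij}^2<d_id_j$. Therefore every permutation $\pi\neq\mathrm{id}$ of a set
$K\subseteq[n]$ satisfies
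\begin{equation}\label{eq-perm}
\Big|\prod_{i\in K}a_{i\pi(i)}\Big|^2<\prod_{i\in K}d_id_{\pi(i)}
=\Big(\prod_{i\in K}d_i\Big)^2\enspace.
\end{equation}
The identity thus prevails in each principal minor:
\begin{equation}\label{eq-minor}
\det(A[K])=\prod_{i\in K}d_i\enspace.
\end{equation}
So~\eqref{eq-expand} is the expansion of $\prod_i(\X\ominus d_i)$.

\emph{Roots.} For $J\subseteq[n]$, let $F_J=\prod_{i\in J}(\X\ominus d_i)$,
so that $P_A=F_{[n]}$. Each coefficient of $F_J$ is a sum of terms of the
same sign, so $F_J$ is signed. For signed $r$, the product
$\widehat{F_J}(r)=\prod_{i\in J}(r\ominus d_i)$ is balanced exactly when one
of its factors is, that is, when $r=d_i$ for some $i\in J$. In particular,
$\mult_r(P_A)=0$ if $r$ is not a diagonal entry.

\emph{Multiplicities.} Suppose that $r$ occurs $m\geq1$ times on the
diagonal. If $j\in J$ and $d_j=r$, then $r$ is a root of $F_J$, and
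$F_{J\setminus\{j\}}$ is a quotient of $F_J$ by $\X\ominus r$. Deleting these
$m$ indices one at a time gives $\mult_r(P_A)\geq m$. Conversely,
Lemmas~\ref{lem-upper} and~\ref{lem-count} give
$\mult_r(P_A)\leq\mu_r(|P_A|)=m$.
\end{proof}

\subsection{Unique factorization, and $\tmax$-eigenvalues of $\psd$ matrices}
\label{sec-psd}

Uniqueness of the factorization, an intermediate step in~\cite{AGKT}, now
comes as a consequence.

\begin{corollary}
Let $A$ be $\pd$, and let $r_1,\dots,r_n$ be signed elements such that
$\widehat{P_A}(x)=\prod_i(x\ominus r_i)$ for all signed $x$. Then $(r_i)$ is
a rearrangement of $(d_i)$.
\end{corollary}

\begin{proof}
Each $r_i$ is a root, hence positive. Taking moduli gives
$\prod_i(x\oplus r_i)=\prod_i(x\oplus d_i)$ for $x\in\Gamma$. Sort both lists
in nonincreasing order, and suppose that they first differ at $k$. By
symmetry we may assume $r_k<d_k$. At $x=r_k$, we have
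$x\oplus r_i\leq x\oplus d_i$ for all $i$, strictly for $i=k$, a
contradiction.
\end{proof}

For a $\psd$ matrix, $P_A$ need not be signed, and the result of~\cite{AGKT}
concerns $|A|$.

\begin{theorem}[{Compare with \cite[Th.~4.11]{AGKT}}]
Let $\Gamma$ be divisible and nontrivial, and let $A$ be $\psd$. Then the
$\tmax$-eigenvalues of $|A|$, listed with multiplicities, are
$d_1,\dots,d_n$.
\end{theorem}

\begin{proof}
The unit vectors give $d_i\in\tmax$. Suppose that $b=|a_{ij}|$ satisfies
$b^2>d_id_j$ for some $i\neq j$. The order of $\Gamma$ is dense and has no
endpoints, so some $t\in\Gamma$ satisfies $d_i<bt$ and $d_jt<b$. Take
$x_i=\unit$, take $x_j\in\{t,\ominus t\}$ with $a_{ij}x_j=\ominus bt$, and
let the other coordinates be $\zero$. Then
$x^TAx=d_i\ominus bt\oplus d_jt^2=\ominus bt$, which is excluded. Hence
$a_{ij}^2\leq d_id_j$ for all $i,j$, and~\eqref{eq-perm} holds with $\leq$.
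It follows that $|\det(A[K])|=\prod_{i\in K}d_i$, so
$|P_A|=\prod_i(\X\oplus d_i)$, and Lemma~\ref{lem-count} applies.
\end{proof}

\begin{remark}
Nontriviality of $\Gamma$ is left implicit in~\cite{AGKT}, but it is
necessary here. Over $\Gamma=\{\unit\}$, the matrix
$\left(\begin{smallmatrix}\unit&\unit\\ \unit&\zero\end{smallmatrix}\right)$
is $\psd$, and $\unit$ is a double $\tmax$-eigenvalue of it.
\end{remark}

\section{Applications}\label{sec-app}

\subsection{Signed valuations of eigenvalues}

Let $\mathcal L$ be a real closed field with a convex valuation
$\val:\mathcal L\to\tmax$. This means that $\val$ is multiplicative, sends
only $0$ to $\zero$, satisfies $\val(b+b')\leq\val(b)\oplus\val(b')$, and is
nondecreasing on nonnegative elements. The \emph{signed valuation} $\sv(b)$
is $\val(b)$ if $b\geq0$, and $\ominus\val(b)$ otherwise. It is
multiplicative, and it obeys the standard rule
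\begin{equation}\label{eq-sum}
\sv\Big(\sum_ib_i\Big)\bal\bigoplus_i\sv(b_i)\enspace,
\quad\text{with equality if the right-hand side is signed.}
\end{equation}
Indeed, if the right-hand side is balanced, this is the ultrametric
inequality. Otherwise, the terms of largest valuation $c$ have a common sign,
and by convexity their sum has valuation $c$. The sum of the other terms has
smaller valuation, hence smaller absolute value, so adding it changes neither
the valuation nor the sign.

In the next two theorems, $\mathbf A$ is a symmetric matrix over $\mathcal L$
such that $A=\sv(\mathbf A)$ is $\pd$, with indices ordered so that
$d_1\geq\dots\geq d_n$. By the spectral theorem over real closed fields,
$\mathbf A$ has $n$ eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ in
$\mathcal L$.

\begin{theorem}[{Compare with \cite[Th.~6.3]{AGKT}}]\label{th-val}
We have $\sv(\lambda_k)=d_k$ for all $k\in[n]$.
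\end{theorem}

\begin{proof}
The $k$th elementary symmetric function $\sigma_k$ of the $\lambda_i$ is the
sum of the principal $k\times k$ minors of $\mathbf A$. Expanding them,
\eqref{eq-sum} and~\eqref{eq-minor} give $\sv(\sigma_k)=d_1\cdots d_k$. In
particular every $\sigma_k$ is positive. So $\prod_i(x+\lambda_i)>0$ for all
$x\geq0$, and every $\lambda_i$ is positive. Now~\eqref{eq-sum} also gives
$\sv(\sigma_k)=\sv(\lambda_1)\cdots\sv(\lambda_k)$. Comparing the two
expressions for $k$ and for $k-1$ yields the result.
\end{proof}

\subsection{Signed valuations of eigenvectors}

Following~\cite{AGKT}, let $v^{(k)}$ be the $k$th column of the adjugate of
$d_kI\ominus A$, that is,
\begin{equation}\label{eq-adj}
v^{(k)}_i=\bigoplus_{\pi:\,\pi(k)=i}\sgn(\pi)
\prod_{j\neq k}(d_kI\ominus A)_{j\pi(j)}\enspace,
\end{equation}
where $\pi$ ranges over the permutations of $[n]$. Principal submatrices of a
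$\pd$ matrix are $\pd$, so Theorem~\ref{th-main} gives
\begin{equation}\label{eq-sub}
\det(d_kI\ominus A[J])=\prod_{j\in J}(d_k\ominus d_j)
\quad\text{for all }J\subseteq[n]\enspace.
\end{equation}

\begin{theorem}[{Compare with \cite[Th.~6.5]{AGKT}}]\label{th-vec}
Suppose that $d_k$ occurs once on the diagonal of $A$. Then $\lambda_k$ is
simple and has an eigenvector $\mathbf v$ with $\mathbf v_k=1$. It satisfies
\[
A\sv(\mathbf v)\bal d_k\sv(\mathbf v)\qquad\text{and}\qquad
\sv(\mathbf v)\bal(v^{(k)}_k)^{-1}v^{(k)}\enspace,
\]
and the second relation is an equality if $v^{(k)}$ is signed.
\end{theorem}

\begin{proof}
Simplicity follows from Theorem~\ref{th-val}. The $k$th column $\mathbf w$ of
the adjugate of the singular matrix $\lambda_kI-\mathbf A$ satisfies
$\mathbf A\mathbf w=\lambda_k\mathbf w$. Expand its entries into monomials in
$\lambda_k$ and the entries of $\mathbf A$, without collecting terms.
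Then~\eqref{eq-sum} gives $\sv(\mathbf w)\bal v^{(k)}$. By~\eqref{eq-sub},
$v^{(k)}_k=\prod_{j\neq k}(d_k\ominus d_j)$ is signed and nonzero, so it
equals $\sv(\mathbf w_k)$. Hence $\mathbf v=\mathbf w/\mathbf w_k$ is well
defined and satisfies the second relation, the case of equality
being~\eqref{eq-bal}. The first relation is~\eqref{eq-sum} applied to
$\lambda_k\mathbf v=\mathbf A\mathbf v$.
\end{proof}

Finally, equality holds generically in Theorem~\ref{th-vec}. By a
\emph{hyperplane} of $\Gamma^N$ we mean a set on which two given distinct
monomials, with coefficients $\unit$, agree. For $\Gamma=(\mathbb R,+)$, it
is a hyperplane in the usual sense.

\begin{proposition}[{Compare with \cite[\S5.4]{AGKT}}]
There are finitely many hyperplanes of $\Gamma^{n(n+1)/2}$ with the following
property. If $A$ is $\pd$, has no zero entry, and $(|a_{ij}|)_{i\leq j}$
avoids these hyperplanes, then the $d_k$ are distinct and all entries of all
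the $v^{(k)}$ are signed and nonzero.
\end{proposition}

\begin{proof}
We use the classical expansion of cofactors along paths, see~\cite{MODW}.
In~\eqref{eq-adj}, the cycle of $\pi$ through $k$ determines a path
$p=(i=i_0,i_1,\dots,i_\ell=k)$ with distinct nodes. The sign
$(\ominus\unit)^\ell$ of this cycle cancels the $\ell$ minus signs of the
entries $\ominus a_{i_{s-1}i_s}$. Summing over the permutations of the
remaining nodes by~\eqref{eq-sub}, we obtain
\[
v^{(k)}_i=\bigoplus_p a_{i_0i_1}\cdots a_{i_{\ell-1}i_\ell}
\prod_{j\notin p}(d_k\ominus d_j)\enspace.
\]
Exclude the hyperplanes $d_j=d_{j'}$ for $j\neq j'$. Every term is then
signed and nonzero. For each of the finitely many orderings of the $d_j$, the
moduli of the terms are monomials in the moduli of the entries. These
monomials are distinct, since a path from $i$ to $k$ is determined by its set
of undirected edges. Outside the hyperplanes on which two of them agree, a
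single term prevails.
\end{proof}

\end{document}
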